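\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}
\title{Area Law from Merons in Infinite Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An area law is proved for a superposition of merons in infinite volume. For merons of density $n$, grouped into color-neutral quartets of mean square size $d^2$, the path-ordered SU(2) Wilson loop is calculated exactly in the strong coupling limit. The string tension is $\pi^3nd^2/6$, and center symmetry is realized. With the Yang-Mills weight at sufficiently large finite coupling, upper and lower area-law bounds hold on any prescribed range of loop sizes, uniformly in the volume. For unbound merons, the action density stays bounded at every finite coupling, and rectangular Wilson loops tend to zero at strong coupling, again uniformly in the volume.
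\end{abstract}

\maketitle

\section{Introduction}

A model of the confining vacuum has to pass two tests. Large Wilson loops must decay with their area \cite{Wilson}, and the distribution of Polyakov loops must respect the center of the gauge group \cite{Svetitsky}. Both tests refer to infinite volume. This is a particular difficulty for merons \cite{AFF}, which Callan, Dashen and Gross proposed as the agents of confinement \cite{CDG}. The $1/r$ tail that makes a meron effective in disordering a loop also lets the most distant merons dominate the gauge field.

Lenz, Negele and Thies \cite{LNT1} sampled superpositions of up to 1000 merons with the Yang-Mills weight and found an area law. They also noted that four suitably oriented merons form a neutral cluster of finite action, and argued that merons could realize center symmetry. Area laws were later observed for regular gauge instantons \cite{LNT2}, for more general pseudoparticles \cite{Wagner}, and for dimerons \cite{ZFM}. This evidence comes from simulations in a finite box. Linear potentials have been obtained analytically for dyons at finite temperature \cite{DP,Bruckmann}, where the long-range fields are Abelian from the outset. To our knowledge, no area law has been proved for a non-Abelian superposition of merons.

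In this work we give such a proof for a gas of the neutral clusters of Ref.~\cite{LNT1}, and we calculate the string tension. Distant clusters generate a large, nearly constant background, which projects each side of a Wilson loop onto one color direction. The projected field has a $1/k^4$ propagator. We then show that this mechanism survives the full Yang-Mills interaction when the infinite-volume limit is taken before the strong coupling limit. The same method applies to the original ensemble of unbound merons.

Three ideas come from earlier work. Projection on a constant background was used as an approximation for small loops in Ref.~\cite{LNT2}. The connection between a $1/k^4$ propagator and the area law is discussed in Ref.~\cite{West}. The separation of an ideal-gas exponent into a quadratic part and a remainder follows the dyon calculation of Ref.~\cite{Bruckmann}. We do not prove an area law for arbitrarily large loops at fixed finite coupling.

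\section{Meron Ensembles}

We write gauge fields as color vectors. The regularized meron is
\begin{equation}
a^c_\mu(x)=\frac{\eta_{c\mu\nu}x_\nu}{x^2+\rho^2},\qquad \rho>0,
\end{equation}
with the 't Hooft tensor $\eta$ replaced by $\bar\eta$ for an antimeron. We use two kinds of building blocks, labeled by the power $\kappa$ with which their fields decay:
\begin{equation}\label{blocks}
\bb(x)=O\,\mathbf a(x)\quad(\kappa=1),\qquad
\bb(x)=\sum_{i=0}^3O\,\Gamma_i\,O'\,\mathbf a(x-y_i)\quad(\kappa=2).
\end{equation}
Here $O$ and $O'$ are independent Haar-distributed color rotations, $\Gamma_0=1$, and $\Gamma_{1,2,3}$ are the rotations by $\pi$ about the color axes. The displacements $y_i$ are drawn independently from a rotation-invariant distribution of bounded support, with $\E y_i^2=d^2>0$. The symbol $\E$ denotes the average over these internal variables. Since $\sum_i\Gamma_i=0$, the quartet is neutral, and in both cases
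\begin{equation}\label{decay}
|\nabla^r\bb(x)|\le C_r(1+|x|)^{-\kappa-r},\qquad \E\bb=0 .
\end{equation}
The distribution of $\bb$ is invariant under color and space-time rotations.

We place $K$ blocks in a cube $\Lambda$ of volume $V=L^4$. Half of them are built from merons and half from antimerons, and $K$ is a multiple of 8. The meron density $n$ is fixed, so the block density $\nu=K/V$ equals $n$ for $\kappa=1$ and $n/4$ for $\kappa=2$. The field and the partition function are
\begin{equation}\label{Z}
\bA(x)=\sum_{i=1}^K\bb_i(x-z_i),\qquad
Z=\int dP_0\;e^{-S/g^2},\qquad
S=\int_\Lambda d^4x\,s,\quad s=\tfrac14\bF_{\mu\nu}\cdot\bF_{\mu\nu},
\end{equation}
where $\bF_{\mu\nu}=\partial_\mu\bA_\nu-\partial_\nu\bA_\mu+\bA_\mu\times\bA_\nu$. Under the probability measure $P_0$, the blocks are independent and their centers $z_i$ are uniform in $\Lambda$. For $\kappa=1$ this is the ensemble of Ref.~\cite{LNT1}. Brackets $\langle\cdot\rangle$ denote the ensemble average together with a uniform average of the origin over $\Lambda$.

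For an $R\times T$ rectangle in the $(1,4)$ plane and spin-$j$ generators $\bT$, the Wilson loop is
\begin{equation}
W_j=\frac1{2j+1}\,{\rm tr}\,P\exp\, i\oint dx_\mu\,\bA_\mu\cdot\bT,\qquad W=W_{1/2}.
\end{equation}
Lengths are measured in an arbitrary fixed unit. Constants may depend on $n$, $\rho$, $j$ and the distribution of the $y_i$, but not on $g$, $L$, $R$ or $T$. Define
\begin{equation}\label{sigma}
\sigma=\frac{\pi^3}{6}\,n\,d^2,\qquad
G=R^2\ln\Big(1+\frac{T^2}{R^2}\Big)+T^2\ln\Big(1+\frac{R^2}{T^2}\Big).
\end{equation}
Note that $0<G\le2RT$, because $\ln(1+x^2)\le x$, and that $G/T\to0$ as $T\to\infty$.

\medskip\noindent
{\bf Theorem 1 (quartets).}
{\it (a) At $g=\infty$ the infinite-volume limit of $\langle W\rangle$ exists and is given by Eq.~(\ref{exact}) below. For $R,T\ge1$,
\begin{equation}\label{area}
\ln\lim_{L\to\infty}\langle W\rangle=-\sigma\Big(RT-\frac G{2\pi}\Big)+O(R+T).
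\end{equation}
The string tension is $\sigma$ for every half-integer $j$ and zero for every integer $j$.

(b) There is a constant $C$ with the following property. For every $R_0\ge1$ there is a $g_0$ such that
\begin{equation}\label{twosided}
-\sigma RT-C(R+T)\le\ln\langle W\rangle\le-\sigma\Big(RT-\frac G{2\pi}\Big)+C(R+T)
\end{equation}
whenever $g_0\le g<\infty$, $L\ge g$ and $1\le R,T\le R_0$.

(c) Let the time direction have period $\beta$, and let $g=\infty$. In infinite spatial volume, the joint distribution of the Polyakov loops $P(\vec x)$ is invariant under $P\to-P$, and
\begin{equation}\label{PP}
\langle P(\vec 0)P(\vec R)\rangle=\tfrac12e^{-\beta\,\mathcal V(R)},\qquad \mathcal V(R)=\sigma R+O(1).
\end{equation}}

\noindent
{\bf Theorem 2 (unbound merons).}
{\it For all finite $g$ and all $L\ge2$, $\langle s\rangle\le C(1+g^2)$. For every $\sigma_0>0$ and $R_0\ge1$ there is a $g_0$ such that $|\langle W\rangle|\le e^{-\sigma_0RT}$ whenever $g_0\le g<\infty$, $L\ge g$ and $1/R_0\le R,T\le R_0$. At $g=\infty$, $\langle W\rangle\to0$ as $L\to\infty$ for every rectangle.}
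\medskip

The bound on $\langle s\rangle$ holds for quartets as well. To prove the statements on Wilson loops, we consider any sequence of ensembles with $L\to\infty$ and either $g=\infty$ throughout, or $g\to\infty$ with $g\le L$. The sides $R,T$ may vary along the sequence, provided they converge to positive limits. All limits below refer to such a sequence. We write $X=O_P(Y)$ if $X/Y$ is bounded in probability.

\section{Wilson Loops and String Tension}

\subsection{The background field}

The calculation rests on two properties.

\medskip\noindent
(A) The field $\nabla^{3-\kappa}\bA$ converges in distribution, uniformly on bounded regions, to the corresponding field of an infinite Poisson gas of blocks with density $\nu$.

\smallskip\noindent
(B) For $\mu=1,4$ and every fixed ball about the origin, $(1+\sup|\nabla\bA|^2)/|\bA_\mu(0)|\to0$ in probability.
\medskip

\noindent
The Poisson field in (A) is a sum that converges in mean square, since $\nabla^{3-\kappa}\bb=O(|x|^{-3})$. We also use the fact that shifting the origin by $x$ changes the average of a bounded observable by $O(|x|/L)$.

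We verify (A) and (B) here for $g=\infty$, and in Sec.~\ref{sec:action} for finite $g$. At $g=\infty$, the blocks in any bounded region converge to a Poisson gas. Those beyond a distance $r$ contribute a mean square $O(r^{-2})$ to $\nabla^{3-\kappa}\bA$, and no more to its higher derivatives. This proves (A). It also gives $\sup|\nabla\bA|^2=O_P(1)$ for $\kappa=2$, while the same variance estimate gives $O_P(\ln L)$ for $\kappa=1$.

For (B), note that $\E|\bb_\mu|^2$ equals $|\mathbf a_\mu|^2$ for a single meron and $d^2|\nabla\mathbf a_\mu|^2+O(|x|^{-5})$ for a quartet. Hence, for large $r$,
\begin{equation}\label{w}
w(r)\equiv\nu\int_{|x|<r}d^4x\;\E|\bb_\mu(x)|^2\;\asymp\;
\begin{cases}r^2,&\kappa=1,\\ \ln r,&\kappa=2.\end{cases}
\end{equation}
If the origin is at least $\delta L$ from the boundary, $\bA_\mu(0)$ is a sum of bounded independent terms with total variance at least $w(\delta L)$. The central limit theorem, followed by $\delta\to0$, gives (B).

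For quartets, the covariance of $(\bA_1(0),\bA_4(0))$ is $\frac13w(\delta L)$ times the unit matrix, up to a term that is bounded for fixed $\delta$. At $g=\infty$ the unit vectors
\begin{equation}
\bu=\bA_1(0)/|\bA_1(0)|,\qquad \bv=\bA_4(0)/|\bA_4(0)|
\end{equation}
therefore become independent and uniformly distributed.

\subsection{Abelian phases}

Let $J$ be a color current carried by finitely many segments, and put $\Phi_J=\int\mathbf J_\mu\cdot\bA_\mu$. Let $\varphi_J(z)$ be the contribution to $\Phi_J$ of one block centered at $z$. We define
\begin{equation}\label{I}
I(J)=\nu\int d^4z\;\E\,[1-\cos\varphi_J(z)].
\end{equation}
Our currents involve at most two color directions. A rotation by $\pi$ about their common normal reverses $\varphi_J$, so its distribution is symmetric. If $\varphi_J$ is square integrable, the characteristic functional of the Poisson process \cite{LP} shows that $e^{i\Phi_J}$ has mean $e^{-I(J)}$ in the infinite Poisson gas. Otherwise $I(J)=\infty$, since $\varphi_J$ is bounded and tends to zero uniformly at infinity.

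The Fourier transform of the meron is
\begin{equation}
\hat a^c_\mu=-8\pi^2i\,f(k)\,\frac{\eta_{c\mu\nu}k_\nu}{k^4},\qquad
f(k)=\tfrac12(\rho k)^2K_2(\rho k)=1+O(k^2),\quad 0<f\le1 .
\end{equation}
We use $\E\,O^{ac}O^{bd}=\frac13\delta^{ab}\delta^{cd}$ and $\eta_{c\mu\alpha}\eta_{c\nu\beta}k_\alpha k_\beta=k^2\delta_{\mu\nu}-k_\mu k_\nu$. For a quartet we also need the matrix $M=\sum_i\Gamma_ie^{-ik\cdot y_i}$. From $\Gamma_i^2=1$ and $\sum_i\Gamma_i=0$ one finds $\E M^\dagger M=4(1-q^2)$, where $q(k)=\E e^{-ik\cdot y_i}=1-k^2d^2/8+O(k^4)$. Plancherel's theorem then gives
\begin{equation}\label{D}
\nu\int d^4z\,\E\varphi_J^2=\int\frac{d^4k}{(2\pi)^4}\,D(k)\,|\hat J_\perp|^2,\qquad
D(k)=\frac{64\pi^4}{3}\,\frac{nf^2}{k^6}\times
\begin{cases}1,&\kappa=1,\\1-q^2,&\kappa=2,\end{cases}
\end{equation}
where $\hat J_\perp$ is the part of $\hat J$ transverse to $k$. For quartets, with $\sigma$ as in Eq.~(\ref{sigma}),
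\begin{equation}\label{Dasym}
\Big|D(k)-\frac{32\pi\sigma}{k^4}\Big|\le C\min(k^{-2},k^{-4}).
\end{equation}

\subsection{Removal of the path ordering}

Consider the parallel transporter along a segment in direction 1, inside a fixed ball. Write $\bA_1=|\bA_1|\,\bu(t)$ along the segment. Pass to a color frame that carries $\bu$ into $\bu(t)$ with angular velocity $|\dot\bu(t)|$. In this frame the generator is $|\bA_1|\,\bu\cdot\bT$ plus a term of norm at most $j|\dot\bu(t)|$.

Let $\gamma=\sup|\nabla\bA|$ on the ball. Both $\dot\bu(t)$ and $\bu(t)-\bu$ are $O(\gamma/|\bA_1(0)|)$, and $|\bA_1|-\bu\cdot\bA_1=O(\gamma^2/|\bA_1(0)|)$. By Duhamel's formula and (B),
\begin{equation}\label{adiabatic}
P\exp\, i\!\int dx_1\,\bA_1\cdot\bT=\exp\Big(i\,\bu\cdot\bT\int dx_1\,\bu\cdot\bA_1\Big)+o(1)
\end{equation}
in probability. The same holds in direction 4 with $\bv$.

Let $\Pi_m$ and $\Pi'_m$ be the spectral projectors of $\bu\cdot\bT$ and $\bv\cdot\bT$. For the loop translated by any $x$ in a fixed ball,
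\begin{equation}\label{expansion}
W_j(x)=\frac1{2j+1}\sum_{m_1,m_4,m_1',m_4'}{\rm tr}\big(\Pi'_{m_4'}\Pi_{m_1'}\Pi'_{m_4}\Pi_{m_1}\big)\,e^{i\Phi_J(x)}+o(1).
\end{equation}
The current $J$ carries the color vectors $m_1\bu$, $m_4\bv$, $m_1'\bu$, $m_4'\bv$ along the four oriented sides, and $\Phi_J(x)$ is its phase after translation by $x$.

We first determine which terms have $I(J)=\infty$. Since $J$ lies in the $(1,4)$ plane, $|\hat J_\perp|^2\ge|\hat J|^2(k_2^2+k_3^2)/k^2$. If $m_1\ne m_1'$ or $m_4\ne m_4'$, then $\hat J(0)\ne0$, and the integral (\ref{D}) diverges at $k=0$ for both kinds of blocks. For the remaining, diagonal terms,
\begin{equation}\label{Jhat}
\hat{\mathbf J}_1=-i\,m_1\bu\,\frac{Q}{k_1},\qquad
\hat{\mathbf J}_4=i\,m_4\bv\,\frac{Q}{k_4},\qquad
Q=(1-e^{-ik_1R})(1-e^{-ik_4T}).
\end{equation}
Here $\hat J$ vanishes linearly at $k=0$. The integral converges for quartets, and it diverges for unbound merons unless $m_1=m_4=0$.

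The directions $\bu,\bv$ are themselves functions of the field, so their correlation with the phases must be controlled. Pass to a subsequence along which $(\bu,\bv,\nabla^{3-\kappa}\bA)$ converges in distribution. By (B), the directions defined at a fixed point $x$ differ from $\bu,\bv$ by $o(1)$. The limiting distribution is therefore invariant under translations of the field with $\bu,\bv$ held fixed. The conditional distribution of $(\bu,\bv)$, given the field, is then a translation-invariant function of a Poisson process. By ergodicity \cite{LP} it is constant. Thus $(\bu,\bv)$ is independent of the limiting field.

In a term with $I(J)<\infty$, the phase is a continuous functional of $\bu$, $\bv$ and $\nabla^{3-\kappa}\bA$. Its exponential can therefore be replaced in the limit by $e^{-I(J)}$.

To show that the other terms drop out, we average Eq.~(\ref{expansion}) over $x$ in a square of side $t$ in the $(2,3)$ plane. This changes $\langle W_j\rangle$ by $o(1)$. For any function $h$ on the square, two applications of the Cauchy-Schwarz inequality give
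\begin{equation}\label{box}
|\,{\rm avg}\,h\,|^4\le{\rm avg}\;h(x_{00})\,\overline{h(x_{10})}\,\overline{h(x_{01})}\,h(x_{11}).
\end{equation}
Here $x_{ab}=(0,s_a,s'_b,0)$, and $s_0,s_1,s_0',s_1'$ are averaged independently over $[0,t]$.

For $h=e^{i\Phi_J}$, the product on the right is the phase of the alternating sum $J'$ of four translates of $J$. This current annihilates affine fields, so its phase is a functional of $\nabla^{3-\kappa}\bA$. Its mean tends to the average of $e^{-I(J')}$ over $\bu,\bv$. Center the integral (\ref{I}) on one translate and let $|s_0-s_1|$ and $|s_0'-s_1'|$ tend to infinity. The other three contributions to $\varphi_{J'}$ vanish pointwise, and Fatou's lemma gives $\liminf I(J')\ge I(J)=\infty$. Letting $t\to\infty$ removes the term.

Along the subsequence we have obtained
\begin{equation}\label{master}
\lim\,\langle W_j\rangle=\frac1{2j+1}\sum_{m_1,m_4}\int\omega(dc)\,\big|d^j_{m_1m_4}(\arccos c)\big|^4\,e^{-I_{m_1m_4}(c)} .
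\end{equation}
Here $\omega$ is the limiting distribution of $c=\bu\cdot\bv$, $d^j$ is the Wigner function, and $I_{m_1m_4}$ is the exponent (\ref{I}) of the current (\ref{Jhat}). All terms are nonnegative.

For unbound merons and $j=\frac12$, every exponent is infinite, so every subsequence has limit zero. Given (A) and (B), this proves the statements on Wilson loops in Theorem 2.

\subsection{The area law}

We now evaluate the exponents for quartets. By Eq.~(\ref{decay}), a side of length $T$ contributes at most $C\min\{(1+r)^{-1},T/r^2\}$ to $\varphi_J$, where $r$ is the distance from $z$ to that side. Hence $\int d^4z\,\E\varphi_J^4\le C(R+T)$. Replacing $1-\cos\varphi$ by $\varphi^2/2$ thus changes $I$ by $O(R+T)$.

Replacing $D$ by $32\pi\sigma/k^4$ also changes $I$ by $O(R+T)$. Indeed,
$$|\hat J|^2\le C\big[\min(R,|k_1|^{-1})^2+\min(T,|k_4|^{-1})^2\big],$$
and the right side of Eq.~(\ref{Dasym}) has a uniformly bounded integral over any three components of $k$.

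From Eq.~(\ref{Jhat}),
$$|\hat J_\perp|^2=|Q|^2\Big[\frac{m_1^2}{k_1^2}+\frac{m_4^2}{k_4^2}-\frac{|m_1\bu-m_4\bv|^2}{k^2}\Big].$$
Integration over $k_2$ and $k_3$ yields
\begin{equation}\label{Imm}
I_{m_1m_4}=16\pi\sigma\big[m_1^2E_1+m_4^2E_4-|m_1\bu-m_4\bv|^2E_0\big]+O(R+T),
\end{equation}
where, with $k_\parallel=(k_1,k_4)$,
\begin{equation}
E_\mu=\frac1{4\pi}\int\frac{d^2k_\parallel}{(2\pi)^2}\frac{|Q|^2}{k_\parallel^2k_\mu^2}\quad(\mu=1,4),\qquad
E_0=\frac1{8\pi}\int\frac{d^2k_\parallel}{(2\pi)^2}\frac{|Q|^2}{k_\parallel^4}.
\end{equation}
The sum $E_1+E_4$ contains $|Q|^2/k_1^2k_4^2$, the squared Fourier transform of the indicator function of the rectangle. The integral $E_0$ is the energy of four alternating unit charges at the corners, interacting through the biharmonic Green function $r^2\ln r/8\pi$. Therefore
\begin{equation}\label{E}
E_1+E_4=\frac{RT}{4\pi},\qquad E_0=\frac{G}{32\pi^2}.
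\end{equation}

For $j=\frac12$, write $I(c)=I_{\frac12\frac12}(c)$. Equations (\ref{master}) and (\ref{Imm}) become
\begin{align}
\lim\,\langle W\rangle&=\int\omega(dc)\Big[\Big(\frac{1+c}2\Big)^2e^{-I(c)}+\Big(\frac{1-c}2\Big)^2e^{-I(-c)}\Big],\label{fund}\\
I(c)&=\sigma\Big(RT-\frac G{2\pi}\Big)+\frac{\sigma G}{4\pi}(1+c)+O(R+T).\label{Ic}
\end{align}
The two weights in Eq.~(\ref{fund}) add up to a number between $\frac12$ and 1. Hence every subsequential limit obeys Eq.~(\ref{twosided}) with one constant $C$, whatever $\omega$ may be. Increase $C$ by one. A sequence of violations of Eq.~(\ref{twosided}) with $g\to\infty$ and $1\le R,T\le R_0$ would then contradict this bound on the limit. Given (A) and (B), this proves Theorem 1(b).

At $g=\infty$ we know that $\omega(dc)=dc/2$. The limit is then independent of the subsequence, and
\begin{equation}\label{exact}
\lim_{L\to\infty}\langle W\rangle=\int_{-1}^1dc\,\Big(\frac{1+c}2\Big)^2e^{-I(c)} .
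\end{equation}
Insert Eq.~(\ref{Ic}). The remaining integral over $c$ lies between a constant times $(1+\sigma G)^{-3}$ and $\frac23$. Its logarithm is $O(R+T)$, which proves Eq.~(\ref{area}). As the rectangle shrinks, Eq.~(\ref{exact}) tends to $\frac23$, the plateau of the constant-field calculation in Ref.~\cite{LNT2}.

For general $j$, let $T\to\infty$ at fixed $R$. Since $|1-e^{-ik_4T}|^2/Tk_4^2\to2\pi\delta(k_4)$, we have $E_4/T\to R/4\pi$. By Eq.~(\ref{E}), $E_1$ and $E_0$ are $o(T)$. Thus $I_{m_1m_4}/T=4m_4^2\sigma R+O(1)$ for large $T$, uniformly in $c$.

Every value of $m_4$ contributes to Eq.~(\ref{master}), because $\sum_{m_1}|d^j_{m_1m_4}|^4\ge1/(2j+1)$. The smallest $|m_4|$ therefore dominates. The upper and lower limits of $-T^{-1}\ln\lim\langle W_j\rangle$ are $\sigma R+O(1)$ for half-integer $j$ and $O(1)$ for integer $j$. This completes the proof of Theorem 1(a).

\subsection{Center symmetry}

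For a time direction of period $\beta$, we replace each quartet by $\sum_{l\in\mathbb Z}\bb(\vec x,x_4+l\beta)$. This sum converges absolutely. It is $O(|\vec x|^{-1})$, and its gradient is $O(|\vec x|^{-2})$, which is square integrable in three dimensions. Hence (A) holds at $g=\infty$.

The time average of $\bA_4$ has a variance that tends to $(3/\beta)\int d^3k\,D(k)/(2\pi)^3=\infty$. The variance of $\bA_4(0)$ is at least as large, so (B) holds for $\mu=4$. By Eq.~(\ref{adiabatic}), the Polyakov loop in the fundamental representation is
$$P(\vec x)=\cos\Big(\tfrac12\oint dx_4\,\bv\cdot\bA_4\Big)+o(1).$$

A product of Polyakov loops is thus a sum of phases of time-like lines with charges $\pm\frac12$. If the total charge is not zero, the three-dimensional version of Eq.~(\ref{D}) diverges. The argument based on Eq.~(\ref{box}) then removes the term, since it uses only spatial translations. All odd correlators therefore vanish. As $|P|\le1$, the correlators determine the joint distribution, which is consequently center symmetric.

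For two loops, the two neutral terms give Eq.~(\ref{PP}) with
\begin{equation}
\mathcal V(R)=\nu\int d^3z\;\E\big[1-\cos\big(\vartheta(\vec z)-\vartheta(\vec z+\vec R)\big)\big],\qquad
\vartheta(\vec z)=\tfrac12\int_{-\infty}^\infty dx_4\,\bv\cdot\bb_4(\vec z,x_4).
\end{equation}
Since $|\vartheta|\le C/(1+|\vec z|)$, the quartic remainder is bounded uniformly in $R$. By Eq.~(\ref{Dasym}), the quadratic part is
$$\frac14\int\frac{d^3k}{(2\pi)^3}D(k)\,(1-\cos\vec k\cdot\vec R)=\sigma R+O(1),$$
where we used $\int d^3k\,(1-\cos\vec k\cdot\vec R)/(2\pi)^3k^4=R/8\pi$. This proves Theorem 1(c).

\section{Action Density and Finite Coupling}\label{sec:action}

It remains to bound the action density and to establish (A) and (B) in the presence of the Yang-Mills weight. We use three standard properties of the relative entropy $\mathcal H$ (see, e.g., Ref.~\cite{Georgii}):
\begin{itemize}
\item For every probability measure $P'$, $-\ln Z\le\mathcal H(P'|P_0)+\int dP'\,S/g^2$, with equality for the Gibbs measure $P_g$.
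\item Relative entropy with respect to a product measure is superadditive over the factors.
\item The total variation distance is at most $(\mathcal H/2)^{1/2}$.
\end{itemize}
We also need moments of a sum $X$ of independent centered block contributions $h(z_i)$. For fixed or Poisson numbers of blocks,
\begin{equation}\label{moments}
\E|X|^2\le\nu\!\int\!\E|h|^2,\qquad
\E|X|^4\le3\Big(\nu\!\int\!\E|h|^2\Big)^2+\nu\!\int\!\E|h|^4 ,
\end{equation}
where the averages on the left include the positions.

\subsection{The free energy is extensive}

Divide the blocks into four equal groups, each with equal numbers of the two types. The Haar measure is invariant under $O\to\Gamma_iO$. Under $P_0$ we may therefore write
\begin{equation}\label{four}
\bA=\sum_{i=0}^3\Gamma_i\bA^{(i)}=\sum_{i=1}^3\Gamma_i\big(\bA^{(i)}-\bA^{(0)}\big),
\end{equation}
with four independent, identically distributed fields $\bA^{(i)}$. We construct a trial measure in which these fields agree on large scales.

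Cover $\Lambda$ with at most $16V/\ell^4$ cubes of side $\ell$, where $2\le\ell\le L$. For one group, let $\tau$ be the Taylor polynomial of degree $2-\kappa$ of its field at the center of a cube. At points within $3\ell$ of that center,
\begin{equation}\label{taylor}
\E|\bA^{(i)}-\tau|^4\le C\ell^{8-4\kappa}\ln^2\ell,\qquad
\E|\nabla(\bA^{(i)}-\tau)|^2\le C\ln\ell .
\end{equation}
These bounds follow from Eqs.~(\ref{decay}) and (\ref{moments}), and are uniform in $L$. For blocks within $6\ell$ of the center, estimate the terms separately. A block at a larger distance $r$ contributes $O(\ell^{3-\kappa}r^{-3})$ to the field difference and $O(\ell^{2-\kappa}r^{-3})$ to its gradient.

Give each group a discrete label, consisting of the integer parts of the coefficients of $\tau$ in all cubes. By Eq.~(\ref{taylor}), the entries for one cube predict those of a neighbor with mean square error $O(\ell^2\ln\ell)$. An integer-valued variable with second moment $\Sigma$ has Shannon entropy at most $C+\frac12\ln(1+\Sigma)$. The entries for the first cube have second moment $O(L^2)$. Passing from neighbor to neighbor, we find that the entropy of the label satisfies
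$$H\le CV\ell^{-4}\ln\ell+C\ln L .$$

The trial measure first draws a label from its own distribution. It then draws the four groups independently, conditioned on that label. Its density with respect to $P_0$ is the inverse cube of the probability of the common label, so its relative entropy is $3H$.

Each group retains its original distribution, so Eq.~(\ref{taylor}) still applies. The four polynomials in a cube differ by $O(\ell^{2-\kappa})$, and their gradients differ by $O(1)$. Using Eq.~(\ref{four}) and $s\le C(|\nabla\bA|^2+|\bA|^4)$, we obtain
\begin{equation}\label{free}
\mathcal H(P_g|P_0)+\frac{V\langle s\rangle}{g^2}=-\ln Z\le
CV\Big(\frac{\ln\ell}{\ell^4}+\frac{\ell^{8-4\kappa}\ln^2\ell}{g^2}\Big)+C\ln L .
\end{equation}
Both terms on the left are nonnegative. The choice $\ell=2$ gives $\langle s\rangle\le C(1+g^2)$, as claimed in Theorem 2. For large $g\le L$ we choose $\ell=\xi\equiv g^{\kappa/4}$ and find
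\begin{equation}\label{bounds}
\mathcal H(P_g|P_0)\le CV\xi^{-4}\ln^2g,\qquad
\langle s\rangle\le C\xi^{8-4\kappa}\ln^2g .
\end{equation}

\subsection{Near and distant merons}

Introduce the scales
$$\ell_1=\xi^{0.99},\qquad\ell_2=\xi^{0.98},\qquad\ell_3=\xi^{0.97},\qquad\ell_4=\xi^{0.5},$$
and let $\Lambda_1,\Lambda_2$ be the cubes of sides $\ell_1,\ell_2$ centered at the origin. The probability that $\Lambda_1$ meets the boundary of $\Lambda$ tends to zero.

The measure $P_0$ is a Poisson gas conditioned on its two particle numbers, an event of probability at least $1/(CK)$. The entropy bound in Eq.~(\ref{bounds}) therefore also holds relative to the Poisson gas. Apply superadditivity to a grid of cubes of side $\ell_1$, and average over translations of the grid. The mean relative entropy of the configuration in $\Lambda_1$ is then $O(\ell_1^4\xi^{-4}\ln^2g)$, which tends to zero. We can thus couple the blocks in $\Lambda_1$ to a Poisson gas so that they coincide with probability tending to one. Denote the field of these Poisson blocks in $\Lambda_1$ by $\bA'$.

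Let $\bp$ be the Taylor polynomial of degree 399, at the origin, of the field of all blocks outside $\Lambda_1$. Let $\be$ be the remainder. With probability tending to one,
\begin{equation}\label{split}
\bA=\bA'+\bp+\be .
\end{equation}
Whatever the correlations, the average over the origin gives a mean density of blocks of at most $\nu$. By Eq.~(\ref{decay}), $\be$ and its first two derivatives are therefore
$$O_P\big(\ell_2^{400}\,\ell_1^{4-\kappa-400}\big)=O_P(\xi^{-1})$$
on the doubled cube $2\Lambda_2$. The polynomial $\bp$ may be correlated with $\bA'$, so the following estimate is made simultaneously for all polynomials of this degree.

\subsection{The action bounds the background}

A large $\bp$ produces a large field strength through its commutator with $\bA'$. To make this precise, write $(\bp\wedge\bA)_{\mu\nu}=\bp_\mu\times\bA_\nu-\bp_\nu\times\bA_\mu$, so that
$$\bF(\bA)=\bF(\bp)+\bp\wedge(\bA'+\be)+\bF(\bA'+\be).$$
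Choose a nonzero smooth radial function $\psi$, supported in the unit ball and orthogonal to all polynomials of degree at most 800. A sufficiently high power of the Laplacian, applied to a radial bump function, has these properties. For $x\in\Lambda_2$ define
$$[h](x)=\int d^4y\,\psi(y)\,h(x+\ell_3y),\qquad
\bX_\alpha(x)=\ell_3^{\kappa-2}\int d^4y\;y^\alpha\psi(y)\,\bA'(x+\ell_3y),$$
for multi-indices $|\alpha|\le399$. Then $[\bF(\bp)]=0$, and
\begin{equation}\label{smear}
\ell_3^{2-\kappa}\sum_\alpha\frac{\ell_3^{|\alpha|}}{\alpha!}\,\partial^\alpha\bp\wedge\bX_\alpha+[\bp\wedge\be]
=[\bF(\bA)]-[\bF(\bA'+\be)].
\end{equation}
Let $\|\cdot\|$ denote the root mean square over $\Lambda_2$, and $\|\bp\|_\infty$ the maximum over $\Lambda_2$. The right side of Eq.~(\ref{smear}) has norm $O_P(\xi^{4-2\kappa}\ln g)$. For its first term this follows from Eq.~(\ref{bounds}), and for its second from Eqs.~(\ref{w}) and (\ref{moments}).

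Because the low moments of $y^\alpha\psi$ vanish, a block at $z$ contributes at most $C\ell_3^{-2}(1+|x-z|/\ell_3)^{-5}$ to $\bX_\alpha(x)$. This has three consequences.
\begin{itemize}
\item The second and fourth moments of $\bX_\alpha$ are bounded.
\item The covariance of $\bX_0(x)$ tends, uniformly on $\Lambda_2$, to a positive multiple of the unit matrix in color and Lorentz indices. This follows from Eq.~(\ref{D}) by rescaling $k$, since $k^{8-2\kappa}D(k)$ is bounded and has a positive limit at $k=0$. The blocks missing outside $\Lambda_1$ are negligible because $\ell_1/\ell_3\to\infty$.
\item The covariance between $\bX_0\otimes\bX_0$ at $x$ and at $x'$ is $O((1+|x-x'|/\ell_3)^{-5})$. It consists of products of two-point functions and a fourth cumulant, each of which obeys this bound.
\end{itemize}

Since $\ell_2/\ell_3\to\infty$, Chebyshev's inequality shows that the average over $\Lambda_2$ of $\bX_0\otimes\bX_0$ times any fixed monomial in $x/\ell_2$ converges in probability to its limiting mean. Now $\|\bp\wedge\bX_0\|^2$ is a quadratic form in the finitely many coefficients of $\bp$, regarded as a polynomial in $x/\ell_2$. Its matrix therefore converges to that of a positive multiple of $\|\bp\|^2$. With probability tending to one,
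\begin{equation}
\|\bp\wedge\bX_0\|\ge c_0\|\bp\|_\infty\qquad\text{for all }\bp,
\end{equation}
with a constant $c_0>0$.

Polynomials of fixed degree satisfy $\|\nabla^r\bp\|_\infty\le C\ell_2^{-r}\|\bp\|_\infty$, and their maximum on $2\Lambda_2$ is at most $C\|\bp\|_\infty$. The terms with $\alpha\ne0$ in Eq.~(\ref{smear}) are therefore smaller than the leading term by a factor $O_P(\ell_3/\ell_2)$. The term $[\bp\wedge\be]$ is smaller by $O_P(\xi^{-1})$. We conclude that $\|\bp\|_\infty=O_P(\xi^{4-2\kappa}\ell_3^{\kappa-2}\ln g)$, and hence
\begin{equation}\label{pbound}
\|\bp\|_\infty=O_P(\xi^{2.04-\kappa}),\qquad
\|\nabla\bp\|_\infty=O_P(\xi^{1.06-\kappa}),\qquad
\|\nabla^2\bp\|_\infty=O_P(\xi^{0.08-\kappa}).
\end{equation}
In particular, $\nabla^{3-\kappa}(\bp+\be)\to0$ in probability, and (A) follows from Eq.~(\ref{split}). On a fixed ball, $\sup|\nabla\bA|^2$ is $O_P(1)$ for quartets and $O_P(\xi^{0.12})$ for unbound merons.

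\subsection{The background is large}

Put $B=w(\ell_4)^{1/4}$. This is of order $(\ln\xi)^{1/4}$ for quartets and $\xi^{1/4}$ for unbound merons. In view of the gradient bounds just obtained, (B) will follow if the probability that $|\bA_\mu(0)|\le B$ tends to zero.

Apply Eq.~(\ref{box}), on a square of side $\ell_4$, to the indicator function of $|\bA_\mu(x)|\le B$. Since $\ell_4/L\to0$, it suffices to show that this inequality is unlikely to hold at all four points $x_{ab}$. If it does hold there, the alternating sum of $\bA_\mu$ over these points has length at most $4B$. By Eq.~(\ref{pbound}), $\bp+\be$ contributes $O_P(\xi^{1.08-\kappa})$ to that sum, which is negligible compared with $B$. The alternating sum $\mathbf Y$ of $\bA'_\mu$ must then satisfy $|\mathbf Y|\le5B$, apart from an event of vanishing probability.

With probability at least $1-4\delta$, both sides of the rectangle formed by the $x_{ab}$ exceed $\delta\ell_4$. In that case, consider the blocks within $\delta'\ell_4$ of one corner, with $\delta'\ll\delta$. Their field at that corner has variance $w(\delta'\ell_4)$. Their fields at the other corners have variance at most $C(\delta'\ell_4)^4(\delta\ell_4)^{-2\kappa}$. By Eq.~(\ref{w}) and the triangle inequality, the variance of $\mathbf Y$ is at least $c_\delta\,w(\ell_4)=c_\delta B^4$, with $c_\delta>0$.

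Each component of $\mathbf Y$ is a Poisson sum of bounded terms. The Berry-Esseen theorem bounds the probability of $|\mathbf Y|\le5B$ by $C_\delta/B$, which tends to zero. Letting $\delta\to0$ proves (B) and completes the proofs of both theorems.

\section{Conclusions}

We have shown analytically that a superposition of merons can confine in infinite volume. At strong coupling, the gas of neutral quartets has an exactly calculable non-Abelian Wilson loop, a linear potential, and center-symmetric Polyakov loops. Its string tension depends only on the center charge of the source. This agrees with the breakdown of Casimir scaling for large loops seen numerically in related ensembles \cite{SW}.

The tension $\sigma=\pi^3nd^2/6$ is set by the distance $d$ over which color is neutralized, and is independent of the core size $\rho$. If $d$ scales with the mean spacing $n^{-1/4}$, then $\sigma\propto\sqrt n$. For orientation, the values $\sigma=4.2\,{\rm fm}^{-2}$ and $n=2.9$--$4.8\,{\rm fm}^{-4}$ of Ref.~\cite{LNT1} correspond to $d\approx0.4$--$0.5$ fm.

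For the unbound merons of Ref.~\cite{LNT1}, we have proved that the action is at most extensive at every finite coupling. At sufficiently strong coupling, their Wilson loops lie below any prescribed area law on any fixed range of sizes. Without the Yang-Mills weight they vanish in infinite volume, so the finite exponents fitted for that ensemble in Ref.~\cite{LNT2} have no finite limit at fixed density.

These results have definite limits. The formula for $\sigma$ requires the merons to be grouped into quartets. At finite coupling, the threshold $g_0$ depends on the range of loop sizes and is not explicit, so the theorems do not cover the value $g^2=32$ used in the simulations. The mechanism relies on a background field that grows without bound as $g\to\infty$, and the gas at $g=\infty$ has no deconfinement transition. Finally, in a Gaussian approximation the Yang-Mills weight would soften the $1/k^4$ propagator at the lowest momenta. Whether the area law extends to arbitrarily large loops at fixed finite coupling remains open.

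\end{document}
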